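\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\ir}{\int_{\R^3}}
\numberwithin{equation}{section}

\title[Curl-curl problem without cylindrical symmetry]{Solutions without cylindrical symmetry to a nonlinear curl-curl problem in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite energy solutions $E:\R^3\to\R^3$ of the nonlinear Maxwell equation
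$$\nabla\times(\nabla\times E)=g(|E|)E\qquad\text{in }\R^3$$
in a homogeneous isotropic medium. The nonlinearity is either a general monotone one of zero mass type or the critical power $|E|^4E$. For each such nonlinearity we prove that there is a sequence of solutions with unbounded energies and finite symmetry groups. In particular, they are not cylindrically symmetric about any axis. The main step is a binding inequality: copies of an arbitrary nontrivial solution can be arranged in a chain with alternating signs so that the energy per copy strictly decreases. We obtain it by averaging over all chains. Neither the shape, nor the sharp asymptotics, nor the nondegeneracy of the solution is needed.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper concerns finite energy solutions of the curl-curl problem
\begin{equation}\label{eq}
\nabla\times(\nabla\times E)=f(E):=g(|E|)E,\qquad x\in\R^3.
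\end{equation}
The equation governs the profile of a time-harmonic electric field in a homogeneous isotropic medium whose permittivity $g(|E|)$ is induced by the field itself \cite{Me15,MSS}. It is also the magnetostatic case of the semilinear electrodynamics of Benci and Fortunato \cite{BF}. A Euclidean motion $\ga x=Ax+b$, $A\in O(3)$, acts on fields by
$$(\ga E)(x):=AE(\ga^{-1}x)$$
and maps solutions to solutions. We call $E$ {\em cylindrically symmetric} if $\ga E=E$ for all rotations $\ga$ about some line. The rotation by the angle $\theta$ about the $x_3$-axis is denoted by $\cR_\theta$.

Radial fields are gradients, so \eqref{eq} has no nontrivial radial solution, cf. \cite{BDPR}. The first solutions were found by Azzollini, Benci, D'Aprile and Fortunato \cite{ABDF} in the cylindrically symmetric form
\begin{equation}\label{eq:cyl}
E(x)=\alpha(r,x_3)(-x_2,x_1,0),\qquad r=\sqrt{x_1^2+x_2^2},
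\end{equation}
which turns \eqref{eq} into a scalar elliptic equation. D'Aprile and Siciliano \cite{DS} obtained cylindrically symmetric solutions pointwise orthogonal to \eqref{eq:cyl}. Gaczkowski, Mederski and Schino \cite{GMS} found infinitely many solutions of the form \eqref{eq:cyl} for the critical power.

A variational theory which needs no symmetry has been built by Mederski \cite{Me15}, by Mederski, Schino and Szulkin \cite{MSS} and, in the critical case, by Mederski and Szulkin \cite{MS}. It provides a {\em ground state}, i.e. a nontrivial solution of least energy, but it does not reveal its shape; see \cite[Section 7]{MS}, the survey \cite{MeSch} and the recent papers \cite{LWWY,Me26}. The multiplicity theorem of \cite{MSS} counts solutions modulo $\Z^3$, so in a homogeneous medium it is already satisfied by the translates of one ground state. It is pointed out in \cite{MSS} that an isotropic problem may have solutions which the cylindrical reduction misses. However, to our knowledge, no finite energy solution of \eqref{eq} has been shown to lack cylindrical symmetry for any of the nonlinearities below. We show that for each of them there are infinitely many such solutions.

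The scalar counterpart is the existence of nonradial solutions to $-\Delta u=f(u)$. The usual methods for that problem do not carry over. The compact embeddings of Bartsch and Willem \cite{BW} require dimension at least four. The gluing constructions of \cite{dPMPP,MPW} rest on the nondegeneracy of the positive solution. Minimization with a finite symmetry group \cite{CMP,CPW} rests on an expansion of the interaction of distant copies of that solution, and hence on its exact decay. (For the three-dimensional scalar problem see also \cite{Non}.) For \eqref{eq} there is no maximum principle, and the equation degenerates in the gradient directions wherever $E$ is small. Nothing in the existence theory guarantees that the leading, dipolar, term in the interaction of two ground states is different from zero.

Our assumptions are the following.
\begin{itemize}
\item[(G1)] $g:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, $g(t)>0$ for $t>0$, and $g(t)\to\infty$ as $t\to\infty$.
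\item[(G2)] There is $C>0$ such that $g(2t)\le Cg(t)$ for all $t\ge0$.
\item[(G3)] Either $\displaystyle\lim_{t\to0}g(t)/t^4=\lim_{t\to\infty}g(t)/t^4=0$ ({\em zero mass case}), or $g(t)=t^4$ ({\em critical case}).
\end{itemize}
Put
$$\Phi(t):=\int_0^{|t|}g(s)s\,ds,\qquad F(u):=\Phi(|u|),\qquad \cE(E):=\frac12\ir|\nabla\times E|^2\,dx-\ir F(E)\,dx.$$
A {\em solution} means a critical point of $\cE$ in the energy space $\cD(\curl,\Phi)$ recalled in Section \ref{sec:prel}.

In the zero mass case $\Phi$ and $F$ satisfy the hypotheses (N1)--(N3) and (F1)--(F5) of \cite{MSS}. For example, with $2<p<6<q$ one may take $g(t)=\min\{t^{p-2},t^{q-2}\}$, which for $p=4$ is the Kerr law at high intensities. One may also take $g(t)=t^{q-2}\ln2$ for $t\le1$ and $g(t)=\ln(1+t)$ for $t\ge 1$. We require no differentiability or strict monotonicity of $g$, and no Ambrosetti--Rabinowitz condition.

Let $c_0>0$ be the ground state energy. The main result is the following.

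\begin{Th}\label{ThMain}
Suppose that $g$ satisfies (G1)--(G3). There are $k_0\ge2$ and $\delta>0$ such that for every integer $k\ge k_0$:\\
(a) Equation \eqref{eq} has a nontrivial solution $E_k$ with
\begin{equation}\label{eq:anti}
\cR_{\pi/k}E_k=-E_k,
\end{equation}
and $E_k$ has least energy among the nontrivial solutions with this property.\\
(b) $\delta k\le\cE(E_k)\le 2k(c_0-\delta)$.\\
(c) Only finitely many Euclidean motions $\ga$ satisfy $\ga E_k=\pm E_k$.\\
In particular, \eqref{eq} has solutions of arbitrarily large energy which are not cylindrically symmetric about any line.
\end{Th}

As in \cite{CMP,CPW}, compactness holds in the class \eqref{eq:anti} below the level $2kc_0$ of $2k$ separate ground states. The difficulty is to get below this level without knowing the ground state. We allow the copies to overlap strongly and proceed in three steps.

First, we bound the level by the cost of a permittivity which supports a linear Maxwell mode (Lemma \ref{lem:comp}). This duality between nonlinear equations and optimal potentials goes back to Keller \cite{Ke}. Frank, Gontier and Lewin \cite{FGL} have used nonlinear superpositions of optimal potentials to prove binding for Schr\"odinger operators.

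Second, we give a chain of copies the {\em maximum} of their permittivities. An elementary inequality (Lemma \ref{lem:max}) then bounds the whole many-body interaction by a sum of pair interactions with a positive definite kernel.

Third, we average over the step $y\in\R^3$ of the chain. Averaging over placements is a classical way to detect attraction, cf. Lieb and Thirring \cite{LT}. Here the positive definite part has the favourable sign, and what remains is governed by the low frequencies of $f(E)$. Since $f(E)$ is divergence-free, its mean vanishes and its first moments form an antisymmetric $3\times3$ matrix. Such a matrix has a kernel, and weights adapted to the kernel remove the remaining term (Proposition \ref{prop:chain}). This step has no analogue for a positive scalar solution. The existence of the moments follows from a decay estimate for all solutions, proved in Section \ref{sec:decay}.

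The sign in \eqref{eq:anti} matters: in Section \ref{sec:remark} we show in the critical case that the opposite sign forces minimizers to be cylindrically symmetric for large $k$. We do not decide whether the unrestricted ground states are cylindrically symmetric.

\section{Preliminaries and the reduced functional}\label{sec:prel}

We assume (G1)--(G3) throughout. We write $|\cdot|_p$ for the norm of $L^p$, $B_r:=B(0,r)$ and $\Omega_r:=B_{2r}\setminus \overline{B}_r$. The letter $C$ stands for various positive constants.

By monotonicity, $\frac38g(t/2)t^2\le\Phi(t)\le\frac12g(t)t^2$. So (G2) gives $\mu\ge4$ such that $2\Phi(t)\le t\Phi'(t)\le\mu\Phi(t)$. By (G3), $g(t)\le Ct^4$. Consequently,
\begin{equation}\label{eq:growth}
\Phi(1)\min\{t^2,t^\mu\}\le\Phi(t)\le Ct^6,\qquad |f(u)|^{6/5}\le Cg(|u|)|u|^2\le CF(u)
\end{equation}
for $t\ge0$ and $u\in\R^3$.

Let $L^\Phi$ be the Orlicz space of fields $u$ with $\ir F(u)\,dx<\infty$. It contains $L^6(\R^3,\R^3)$ and is contained in $L^2_{loc}(\R^3,\R^3)$. The space $\cD(\curl,\Phi)$ is the completion of $C_0^\infty(\R^3,\R^3)$ in the norm $|\nabla\times E|_2+\|E\|_{L^\Phi}$. Let $\cV$ be the Hilbert space of divergence-free fields in $\cD^{1,2}(\R^3,\R^3)$, with
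$$(v,h):=\ir\langle\nabla v,\nabla h\rangle\,dx,\qquad\|v\|^2:=(v,v),$$
and let $\cW$ be the closure of $\{\nabla\vp:\vp\in C_0^\infty(\R^3)\}$ in $L^\Phi$.

The next statement is taken from \cite[Lemmas 2.4, 4.6 and Propositions 2.6, 5.2]{MSS} in the zero mass case, and from \cite[Section 2.1 and Theorem 3.1]{MS} in the critical case.

\begin{Prop}\label{prop:known}
(i) $\cD(\curl,\Phi)=\cV\oplus\cW$, the functional $u\mapsto\ir F(u)\,dx$ is of class $C^1$ on $L^\Phi$, and $\cE(v+w)=\frac12\|v\|^2-\ir F(v+w)\,dx$ for $v\in\cV$, $w\in\cW$.\\
(ii) For $v\in\cV$ the functional $\cW\ni w\mapsto\ir F(v+w)\,dx$ has a unique minimizer $w(v)$.\\
(iii) If $v_n\rightharpoonup v$ in $\cV$, then $w(v_n)\to w(v)$ a.e. along a subsequence.
\end{Prop}

Thus $E=v+w_0\in\cV\oplus\cW$ is a solution if and only if
\begin{equation}\label{eq:weak}
\ir\langle f(E),h+w\rangle\,dx=(v,h)\qquad\text{for all }h\in\cV,\ w\in\cW.
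\end{equation}
For $v\in\cV$ put
$$I(v):=\ir F(v+w(v))\,dx,\qquad J(v):=\tfrac12\|v\|^2-I(v).$$
If $E=v+w(v)$, then $f(E)$ annihilates $\cW$. By convexity and minimality,
$$I(v)+\ir\langle f(E),h\rangle\,dx\le I(v+h)\le\ir F(E+h)\,dx.$$
Hence $I$ is Fr\'echet differentiable with $I'(v)[h]=\ir\langle f(E),h\rangle\,dx$, and the solutions are exactly the fields $v+w(v)$ with $J'(v)=0$. By uniqueness, $w(\pm\ga v)=\pm\ga w(v)$ for every motion $\ga$. Therefore $I$ and $J$ are even and invariant under motions.

\begin{Lem}\label{lem:grad}
$\cW=\{\nabla\zeta:\zeta\in H^1_{loc}(\R^3),\ \nabla\zeta\in L^\Phi\}$.
\end{Lem}

\begin{proof}
Elements of $\cW$ are curl-free and locally square integrable, which gives one inclusion. Conversely, let $\nabla\zeta\in L^\Phi$ and let $\zeta_R$ be the mean of $\zeta$ over $\Omega_R$. The standard estimate $|\zeta(x)-\zeta_R|\le C\int_{\Omega_R}|\nabla\zeta(y)||x-y|^{-2}\,dy$ on $\Omega_R$, Jensen's inequality and (G2) give
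$$\int_{\Omega_R}\Phi(|\zeta-\zeta_R|/R)\,dx\le C\int_{\Omega_R}\Phi(|\nabla\zeta|)\,dx\to0\qquad\text{as }R\to\infty.$$
If $\chi\in C_0^\infty(B_2)$ equals $1$ on $B_1$, it follows that $\nabla\big(\chi(\cdot/R)(\zeta-\zeta_R)\big)\to\nabla\zeta$ in $L^\Phi$. It remains to mollify.
\end{proof}

For $v\in\cV$ let $\bar v:=\frac1{2\pi}\int_0^{2\pi}\cR_\theta v\,d\theta$. This is the orthogonal projection of $v$ on the fields fixed by all $\cR_\theta$.

\begin{Lem}\label{lem:sob}
Let $m\ge4$ be an integer and $v\in\cV$. Suppose that either $\cR_{2\pi/m}v=-v$, or $\cR_{2\pi/m}v=v$ and $\bar v=0$. Then $|v|_6^6\le Cm^{-2}\|v\|^6$ with an absolute constant $C$.
\end{Lem}

\begin{proof}
The Fourier series of $\theta\mapsto\cR_\theta v$ contains only frequencies of modulus at least $m/2$. So the Cartesian components of $v$ contain only angular frequencies of modulus at least $m/2-1\ge m/4$. Let $r(x)$ be the distance from $x$ to the $x_3$-axis. Then $d:=|\nabla v|^2+m^2r^{-2}|v|^2$ satisfies $|d|_1\le17\|v\|^2$.

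Cover the complement of the axis by balls $B=B(x,r(x)/m)$ whose overlap is bounded by an absolute constant. The $m$ images of such a ball under the powers of $\cR_{2\pi/m}$ are disjoint, so $\int_Bd\,dx\le|d|_1/m$. By the Sobolev inequality on $B$,
$$\int_B|v|^6\,dx\le C\Big(\int_Bd\,dx\Big)^3\le Cm^{-2}|d|_1^2\int_Bd\,dx.$$
Now sum over the balls.
\end{proof}

\section{Least energy levels and compactness}\label{sec:levels}

Let $\cV_0:=\cV$ and $\cV_k:=\{v\in\cV:\cR_{\pi/k}v=-v\}$ for $k\ge2$. For these values of $k$ define
\begin{equation}\label{eq:ck}
K_k:=\sup_{v\in\cV_k\setminus\{0\}}\frac{I(v)}{\|v\|^6},\qquad c_k:=\max_{s>0}\Big(\frac s2-K_ks^3\Big)=\frac13(6K_k)^{-1/2}.
\end{equation}
We have $0<I(v)\le C|v|_6^6$ for $v\ne0$, so $0<K_k<\infty$. We shall see that $c_0$ is indeed the ground state energy.

The {\em cost} of a permittivity $a\ge0$ is
$$H(a):=\sup_{t\ge0}\Big(\frac12at^2-\Phi(t)\Big).$$
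The function $H$ is finite, continuous and non-decreasing, $H(0)=0$, and $H(a)>0$ for $a>0$. Since $g$ is non-decreasing, $H(g(t))=\frac12g(t)t^2-\Phi(t)$. Hence
\begin{equation}\label{eq:density}
J(v)-\frac12J'(v)[v]=\ir H\big(g(|v+w(v)|)\big)\,dx.
\end{equation}
Below, $|j|^2/a$ is understood to be $0$ where both $j$ and $a$ vanish.

\begin{Lem}\label{lem:comp}
Let $z\in\cV_k\setminus\{0\}$ and let $j$ be a field such that $\ir\langle j,z+w\rangle\,dx=\|z\|^2$ for all $w\in\cW$. Let $a\ge0$ be measurable, let $j=0$ a.e. on $\{a=0\}$, and suppose that $|j|^2/a$ and $H(a)$ are integrable. Then
$$c_k\le\theta^{3/2}\ir H(a)\,dx,\qquad\text{where }\theta:=\frac1{\|z\|^2}\ir\frac{|j|^2}a\,dx.$$
\end{Lem}

\begin{proof}
Note that $\theta>0$. For $t>0$ and $u:=tz+w(tz)$ we have, pointwise,
$$F(u)+H(a)\ge\frac12a|u|^2\ge\frac t\theta\langle j,u\rangle-\frac{t^2}{2\theta^2}\frac{|j|^2}a.$$
Integrate and put $s:=t^2\|z\|^2$. Since $I(tz)\le K_ks^3$, we obtain $\ir H(a)\,dx\ge s/(2\theta)-K_ks^3$. The maximum of the right-hand side over $s>0$ is $\theta^{-3/2}c_k$.
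\end{proof}

\begin{Cor}\label{cor:least}
If $E=v+w(v)$ is a nontrivial solution and $v\in\cV_k$, then
$$\cE(E)=\ir H(g(|E|))\,dx\ge c_k.$$
\end{Cor}

\begin{proof}
The equality is \eqref{eq:density}. Apply Lemma \ref{lem:comp} with $z=v$, $j=f(E)$ and $a=g(|E|)$. By \eqref{eq:weak} its hypotheses hold and $\theta=1$.
\end{proof}

\begin{Prop}\label{prop:comp}
Suppose that $k=0$, or that $k\ge2$ and $c_k<2kc_0$. Then there is a nontrivial solution $E=v+w(v)$ with $v\in\cV_k$ and $\cE(E)=c_k$.
\end{Prop}

\begin{proof}
Replacing $v$ by $v(\cdot/\lambda)$ multiplies $\|v\|^2$ by $\lambda$ and $I(v)$ by $\lambda^3$, as in \cite{BL}. So the nonnegative functional $K_k\|v\|^6-I(v)$ on $\cV_k$ tends to $0$ along a sequence with $\|v\|^2=3c_k$. Ekeland's variational principle gives $v_n\in\cV_k$ with $\|v_n\|^2\to3c_k$ along which this functional and its derivative tend to $0$. Since $6K_k(3c_k)^2=1$, this means that
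$$I(v_n)\to c_k/2,\qquad J(v_n)\to c_k,\qquad J'(v_n)\to0.$$
The last convergence holds in $\cV^*$, because by invariance the gradient of $J$ at a point of $\cV_k$ belongs to $\cV_k$. With $E_n:=v_n+w(v_n)$, \eqref{eq:density} yields
\begin{equation}\label{eq:mass}
\ir H(g(|E_n|))\,dx\to c_k.
\end{equation}

Since $I(v_n)\le\ir\Phi(|v_n|)\,dx$, the latter integrals do not tend to $0$. Therefore, along a subsequence, there are $y_n\in\R^3$ and $\lambda_n>0$ such that
$$T_nv_n:=\lambda_n^{1/2}v_n(\lambda_n\cdot+y_n)\rightharpoonup v\ne0\qquad\text{in }\cV.$$
In the zero mass case this holds with $\lambda_n=1$ by the Lions-type lemma \cite[Lemma 4.5]{MSS}. In the critical case it follows from Solimini's theorem \cite{So}: a bounded sequence in $\cD^{1,2}(\R^3)$ tends to $0$ in $L^6$ if all its rescalings of this form tend weakly to $0$.

In both cases $T_n$ is an isometry of $\cV$ which preserves $J$ and commutes with $w(\cdot)$, and the integral in \eqref{eq:mass} is the same for $T_nE_n$. By Proposition \ref{prop:known}(iii) we may assume that $T_nE_n\to E:=v+w(v)$ a.e. By \eqref{eq:growth}, $f(T_nE_n)$ is bounded in $L^{6/5}$, so it converges weakly to $f(E)$ there. Hence $J'(v)=0$ and $E$ is a nontrivial solution. Fatou's lemma gives $\cE(E)\le c_k$. In view of Corollary \ref{cor:least}, this settles the case $k=0$.

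Let $k\ge2$ and let $r_n$ be the distance from $y_n$ to the $x_3$-axis. Suppose that $r_n/\lambda_n\to\infty$. For fixed $R$ and large $n$ the $2k$ images of $B(y_n,R\lambda_n)$ under the powers of $\cR_{\pi/k}$ are disjoint, and they contribute equally to \eqref{eq:mass}. So $c_k\ge2k\int_{B_R}H(g(|E|))\,dx$. Letting $R\to\infty$ we get $c_k\ge2k\cE(E)\ge2kc_0$, contrary to the assumption.

Thus $r_n/\lambda_n$ is bounded along a subsequence. We may then replace $y_n$ by its projection on the axis, which after passing to a further subsequence only translates $v$. Now $T_nv_n\in\cV_k$, so $v\in\cV_k$, and $\cE(E)=c_k$ by Corollary \ref{cor:least}.
\end{proof}

\section{Decay of solutions}\label{sec:decay}

In this section and the next one, $E=v+\nabla\vp$ is an arbitrary nontrivial solution, with $v\in\cV$ and $\nabla\vp\in\cW$. Constants may depend on $E$. We put
$$a:=g(|E|),\qquad j:=aE,\qquad e:=a|E|^2.$$
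By \eqref{eq:growth} and \eqref{eq:weak} we have $|e|_1=\|v\|^2$, $|j|^{6/5}\le Ce$, $\mathrm{div}\,j=0$ and $-\Delta v=j$. In particular, $v$ is the Newtonian potential of $j$. Let
$$T(R):=\int_{|x|>R}e\,dx,\qquad V(R):=\int_{|x|>R}|\nabla v|^2\,dx+\Big(\int_{|x|>R}|v|^6\,dx\Big)^{1/3},$$
and $M(R):=\int_{B_R}|x||j|\,dx$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_{\Omega_r}|j|\,dx\le Cr^{1/2}T(r)^{5/6},\qquad M(r)\le Cr^{3/2}.
\end{equation}

\begin{Prop}\label{prop:decay}
There is $\alpha>9/5$ such that $T(R)=O(R^{-\alpha})$ as $R\to\infty$. Moreover, $V(R)=O(R^{-3})$ and $\ir(1+|x|)|j|\,dx<\infty$.
\end{Prop}

We first estimate $V$ in terms of $T$, and then $T$ in terms of $V$.

\begin{Lem}\label{lem:V}
If $R\ge4r>0$, then $V(R)\le C\big(T(r)^{5/3}+R^{-3}M(2r)^2\big)$.
\end{Lem}

\begin{proof}
Take $\chi\in C_0^\infty(B_{2r},[0,1])$ with $\chi=1$ on $B_r$ and $|\nabla\chi|\le C/r$. The potential of $(1-\chi)j$ has $\cD^{1,2}$-norm at most $C|(1-\chi)j|_{6/5}\le CT(r)^{5/6}$. Since $\mathrm{div}\,j=0$,
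$$\Big|\ir\chi j_i\,dx\Big|=\Big|\ir x_i\langle j,\nabla\chi\rangle\,dx\Big|\le Cr^{1/2}T(r)^{5/6},\qquad i=1,2,3.$$
By the mean value theorem applied to the Newtonian kernel, the potential $v_1$ of $\chi j$ therefore satisfies
$$|v_1(x)|+|x||\nabla v_1(x)|\le Cr^{1/2}T(r)^{5/6}|x|^{-1}+CM(2r)|x|^{-2}\qquad\text{for }|x|\ge4r.$$
Integration over $|x|>R$ gives the assertion.
\end{proof}

\begin{Lem}\label{lem:T}
Let $\sigma:=1-2/\mu\in[\frac12,1)$. If $R\ge1$ and $\rho\ge2R$, then
$$T(2\rho)\le C\big(V(R)^3+R^{-9}+R^{6\sigma}\rho^{-3}\big)+\tfrac1{16}T(\rho).$$
\end{Lem}

\begin{proof}
Young's inequality and $|j|^{6/5}\le Ce$ give
\begin{equation}\label{eq:coerc}
\langle j,\nabla\vp\rangle=e-\langle j,v\rangle\ge\tfrac12e-C|v|^6.
\end{equation}
Normalize $\vp$ to have mean zero on $\Omega_R$. Put $t:=R^\sigma$ and
$$\vp_1:=\max\{-t,\min\{\vp,t\}\},\qquad\vp_2:=\vp-\vp_1,\qquad S:=\{|\vp|>t\}.$$
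We estimate the energy on $S$ and off $S$ separately.

Split $\Omega_R$ according to whether $|\nabla\vp|\le1$ or not. By \eqref{eq:growth} and the inequalities of H\"older and Poincar\'e,
$$\int_{\Omega_R}\big(|\nabla\vp|^2+R^{-2}\vp^2\big)\,dx\le CR^{3-6/\mu}.$$
Hence there is a set $\Sigma\subset(R,2R)$ of measure $|\Sigma|\ge R/2$ such that for $s\in\Sigma$ we have $\vp\in H^1(\partial B_s)$ and the integral of the same function over $\partial B_s$ is at most $CR^{2-6/\mu}$. The Sobolev embedding on a two-dimensional sphere gives
$$\int_{\partial B_s}|\vp|^m\le C_mR^2R^{m(1-3/\mu)}\qquad\text{for }s\in\Sigma,\ 6\le m<\infty.$$
We use $|\vp_2|^6\le t^{6-m}|\vp|^m$ with $m=62\mu$ and get $\int_{\partial B_s}|\vp_2|^6\le CR^{8-m/\mu}=CR^{-54}$.

The Lipschitz function $\chi(x):=|\Sigma\cap(0,|x|)|/|\Sigma|$ vanishes on $B_R$ and equals $1$ outside $B_{2R}$. Its gradient is bounded by $2/R$ and vanishes a.e. where $|x|\notin\Sigma$. Thus $|\vp_2\nabla\chi|_6\le CR^{-9}$. By Lemma \ref{lem:grad}, $\nabla(\chi\vp_2)\in\cW$, so \eqref{eq:weak} gives
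$$\int_S\chi\langle j,\nabla\vp\rangle\,dx=-\ir\vp_2\langle j,\nabla\chi\rangle\,dx\le CR^{-9}.$$

Next let $0\le\eta\le1$ be smooth, with $\eta=0$ on $B_\rho$, $\eta=1$ outside $B_{2\rho}$ and $|\nabla\eta|\le C/\rho$. Again $\nabla(\eta\vp_1)\in\cW$, and by \eqref{eq:holder},
$$\int_{\R^3\setminus S}\eta\langle j,\nabla\vp\rangle\,dx=-\ir\vp_1\langle j,\nabla\eta\rangle\,dx\le Ct\rho^{-1/2}T(\rho)^{5/6}.$$
Adding the last two estimates and using \eqref{eq:coerc}, we obtain
$$T(2\rho)\le C\big(V(R)^3+R^{-9}+R^\sigma\rho^{-1/2}T(\rho)^{5/6}\big).$$
Apply Young's inequality to the last term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $\alpha^*$ be the supremum of all $\alpha\ge0$ with $T(\rho)=O(\rho^{-\alpha})$. We first show that $\alpha^*>0$. Lemmas \ref{lem:V} and \ref{lem:T} with $r=\rho^{1/4}$ and $R=\rho^{1/3}$, together with \eqref{eq:holder}, give
\begin{equation}\label{eq:rec}
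T(2\rho)\le C_1T(\rho^{1/4})^5+C_1\rho^{-3/4}+\tfrac1{16}T(\rho)
\end{equation}
for all $\rho\ge\rho_0$, if $\rho_0>1$ is large. We may assume that $T(\rho_0)\le\frac12$, $C_1T(\rho_0)\le\frac18$ and $C_1\rho_0^{-1/4}\le\frac18$. Choose $\alpha\in(0,\frac12]$ with $(2\rho_0^4)^{-\alpha}\ge\frac12$. Then $T(s)\le s^{-\alpha}$ on $[\rho_0,2\rho_0^4]$. If this inequality holds on $[\rho_0,\rho]$ and $\rho\ge\rho_0^4$, then \eqref{eq:rec} gives
$$T(2\rho)\le\big(\tfrac18+\tfrac18+\tfrac1{16}\big)\rho^{-\alpha}\le(2\rho)^{-\alpha}.$$
By induction it holds on $[\rho_0,\infty)$.

Suppose that $\alpha^*\le9/5$ and take $0<\alpha<\alpha^*$. Summing \eqref{eq:holder} over dyadic annuli we get $M(r)=O(r^{3/2-5\alpha/6})$. So $V(R)=O(R^{-5\alpha/3})$ by Lemma \ref{lem:V} with $r=R/4$. Since $6\sigma+5\alpha>3$, for large $\rho$ we may take $R=\rho^{3/(6\sigma+5\alpha)}$ in Lemma \ref{lem:T}. This gives
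$$T(2\rho)\le C\rho^{-\alpha'}+\tfrac1{16}T(\rho),\qquad\alpha':=\frac{15\alpha}{6\sigma+5\alpha}<3,$$
and by iteration $T(\rho)=O(\rho^{-\alpha'})$. Letting $\alpha\to\alpha^*$ we obtain $\alpha^*\ge15\alpha^*/(6\sigma+9)>\alpha^*$, a contradiction.

Hence $\alpha^*>9/5$. Now \eqref{eq:holder} shows that $M$ is bounded, and Lemma \ref{lem:V} with $r=R/4$ gives $V(R)=O(R^{-3})$.
\end{proof}

\section{Alternating chains of solutions}\label{sec:chain}

The following inequalities reduce the interaction of many overlapping fields to that of pairs.

\begin{Lem}\label{lem:max}
Let $a_i\ge0$ and $u_i\in\R^3$ for $i\in\Z/m\Z$, and let $a^*:=\max_ia_i$. Then
\begin{equation}\label{eq:max1}
\Big|\sum_ia_iu_i\Big|^2\le a^*\sum_{i,l}\min\{a_i,a_l\}\langle u_i,u_l\rangle,
\end{equation}
and for $0<n<m$,
\begin{equation}\label{eq:max2}
H(a^*)\le\sum_iH(a_i)-\frac12\sum_iH(\min\{a_i,a_{i+n}\}).
\end{equation}
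\end{Lem}

\begin{proof}
Let $U(s):=\sum_{i:\,a_i>s}u_i$. Then $\sum_ia_iu_i=\int_0^{a^*}U(s)\,ds$, and the double sum equals $\int_0^{a^*}|U(s)|^2\,ds$. So \eqref{eq:max1} is the Cauchy--Schwarz inequality.

Let $a^*=a_{i_0}$. In the last sum of \eqref{eq:max2}, a term with $i\ne i_0$ is at most $H(a_i)$, and the term with $i=i_0$ is at most $H(a_{i_0+n})$. So this sum is at most $2\sum_{i\ne i_0}H(a_i)$.
\end{proof}

Accordingly, for a motion $\ga$ we put $a_\ga:=\min\{a,a\circ\ga^{-1}\}$ and
$$P(\ga):=\ir a_\ga\langle E,\ga E\rangle\,dx,\qquad Q(\ga):=(v,\ga v),\qquad L(\ga):=\ir H(a_\ga)\,dx.$$
If $\ga$ is the translation by $y$, we write $P(y)$, $Q(y)$ and $L(y)$. Note that
$$P(0)=Q(0)=\|v\|^2>0,\qquad L(0)=\cE(E)>0.$$
Let $E^s$ be equal to $E$ on $\{a>s\}$ and to $0$ elsewhere. Then $\int_0^\infty|E^s|_2^2\,ds=|e|_1<\infty$ and
\begin{equation}\label{eq:layer}
P(\ga)=\int_0^\infty\ir\langle E^s,\ga E^s\rangle\,dx\,ds.
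\end{equation}
Motions act continuously on $L^1$ and $L^2$, so $P$, $Q$ and $L$ are continuous.

\begin{Lem}\label{lem:sum}
Let $\ell>0$. Suppose that either $\ga$ is a translation of length $\ell$ and $Z:=\Z$, or $\ga$ is a rotation by $\pi/k$, $k\ge2$, about a line at distance $k\ell/\pi$ from the origin and $Z:=\Z\cap(-k,k]$. Then for $N\ge1$,
$$\sum_{n\in Z,\ |n|\ge N}\big(|P(\ga^n)|+|Q(\ga^n)|\big)\le C(1+\ell^{-1})(1+N\ell)^{-1/4},$$
where $C$ is independent of $\ga$, $k$, $\ell$ and $N$.
\end{Lem}

\begin{proof}
In both cases $|\ga^n0|\ge2|n|\ell/\pi$ for $n\in Z$. If $|\ga^nx|\le s$ and $|\ga^{n'}x|\le s$, then $|\ga^{n-n'}0|\le2s$. So for any $x$ at most $1+2\pi s/\ell$ indices $n\in Z$ satisfy $|\ga^nx|\le s$. The same is true for $\ga^{-1}$. Writing $[x]:=1+|x|$, we obtain
\begin{equation}\label{eq:orbit}
\sum_{n\in Z}[\ga^{\pm n}x]^{-5/4}\le C(1+\ell^{-1})\qquad\text{for all }x\in\R^3.
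\end{equation}

Let $h:=(e+|\nabla v|^2)^{1/2}$ and $b(x):=h(x)[x]^{7/8}$. As $7/4<9/5$, Proposition \ref{prop:decay} shows that $b\in L^2(\R^3)$. With $x_n:=\ga^{-n}x$ we have
$$|P(\ga^n)|+|Q(\ga^n)|\le\ir h(x)h(x_n)\,dx.$$
Since $[x][x_n]\ge1+|\ga^n0|$, for $|n|\ge N$ there holds
$$h(x)h(x_n)\le C(1+N\ell)^{-1/4}\big(b(x)^2[x_n]^{-5/4}+b(x_n)^2[x]^{-5/4}\big).$$
Integrate, change variables in the second term and use \eqref{eq:orbit}.
\end{proof}

It follows that the series
$$\cP(y):=\sum_{n\in\Z}(-1)^nP(ny),\qquad\cQ(y):=\sum_{n\in\Z}(-1)^nQ(ny)$$
define continuous functions on $\R^3\setminus\{0\}$, and that $\cP(y)\to P(0)$ as $|y|\to\infty$. The next result is the key to Theorem \ref{ThMain}.

\begin{Prop}\label{prop:chain}
There is $y\ne0$ such that one of the following holds:
\begin{itemize}
\item[(i)] $\cP(y)<\cQ(y)$;
\item[(ii)] $\cP(y)=\cQ(y)>0$, and $L(ny)>0$ for some integer $n\ge1$.
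\end{itemize}
\end{Prop}

\begin{proof}
Assume that (i) fails for every $y\ne0$, i.e. $D:=\cP-\cQ\ge0$. We shall show that $D\equiv0$, and then find $y$ as in (ii).

We use the unitary Fourier transform. By \eqref{eq:layer} and Plancherel's theorem,
$$P(y)=\ir\cos\langle\xi,y\rangle\,p(\xi)\,d\xi,\qquad Q(y)=\ir\cos\langle\xi,y\rangle\,q(\xi)\,d\xi$$
with the nonnegative integrable functions
$$p(\xi):=\int_0^\infty|\widehat{E^s}(\xi)|^2\,ds,\qquad q(\xi):=|\widehat{\nabla v}(\xi)|^2=\frac{|\widehat j(\xi)|^2}{|\xi|^2}.$$
By Proposition \ref{prop:decay}, $\widehat j$ is of class $C^1$ and has a bounded derivative. Moreover, $\sum_i\xi_i\widehat{j_i}(\xi)\equiv0$ and $j$ is real. Expanding at $\xi=0$ we find that $\widehat j(0)=0$ and
$$\widehat j(\xi)=\mathrm{i}\Lambda\xi+o(|\xi|),$$
where $\Lambda$ is a real antisymmetric $3\times3$ matrix. Thus $q$ is bounded, and
\begin{equation}\label{eq:q}
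\lim_{\lambda\to0}q(\lambda\xi)=|\Lambda\xi|^2/|\xi|^2\qquad\text{for }\xi\ne0.
\end{equation}
Choose a unit vector $\nu$ with $\Lambda\nu=0$. For $\varepsilon>0$ let $A_\varepsilon$ be the symmetric matrix which fixes $\nu$ and acts as multiplication by $\varepsilon$ on $\nu^\perp$. For $\lambda>0$ put
$$\omega(y):=\exp\big(-\tfrac12\lambda^2|A_\varepsilon y|^2\big),\qquad\Theta(\xi):=\ir\cos\langle\xi,y\rangle\,\omega(y)\,dy.$$
The function $\Theta$ is a centered Gaussian, so $\Theta(n\xi)$ is positive and non-increasing in $n\ge1$. Therefore
\begin{equation}\label{eq:leibniz}
0\le\sum_{n=1}^N(-1)^{n-1}\Theta(n\xi)\le\Theta(\xi)\qquad\text{for all }N\ge1,\ \xi\in\R^3.
\end{equation}

The functions $P$ and $Q$ are even and agree at $0$, so $D(y)=2\sum_{n\ge1}(-1)^{n-1}(Q-P)(ny)$. By Lemma \ref{lem:sum} the partial sums are bounded by $C(1+|y|^{-1})$, and we may integrate term by term against $\omega$. Using \eqref{eq:leibniz} and $p,q\ge0$, we get
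\begin{align*}
\ir\omega D\,dy&=2\lim_{N\to\infty}\ir\sum_{n=1}^N(-1)^{n-1}\Theta(n\xi)\,\big(q(\xi)-p(\xi)\big)\,d\xi\\
&\le2\ir\Theta q\,d\xi=2(2\pi)^{3/2}\ir q(\lambda A_\varepsilon\zeta)\exp(-|\zeta|^2/2)\,d\zeta.
\end{align*}
Let $\lambda\to0$. Monotone convergence on the left, and dominated convergence with \eqref{eq:q} on the right, give
$$\ir D\,dy\le2(2\pi)^{3/2}\ir\frac{|\Lambda A_\varepsilon\zeta|^2}{|A_\varepsilon\zeta|^2}\exp(-|\zeta|^2/2)\,d\zeta.$$
As $\varepsilon\to0$ we have $A_\varepsilon\zeta\to\langle\zeta,\nu\rangle\nu$, so the bounded quotient tends to $0$ for a.e. $\zeta$. Hence $\ir D\,dy\le0$. Since $D$ is continuous and nonnegative, $\cP\equiv\cQ$.

The set $O:=\{y\in\R^3:L(ny)>0\text{ for some }n\ge1\}$ is open and contains $0$. If $O=\R^3$, then (ii) holds whenever $|y|$ is large. Otherwise $O$ has a boundary point $y_0$, and $y_0\notin O$. Since $H>0$ on $(0,\infty)$, we have $\min\{a,a(\cdot-ny_0)\}=0$ a.e. for all $n\ge1$. So $P(ny_0)=0$ for $n\ne0$, and $\cP(y_0)=P(0)>0$. By continuity, (ii) holds at all points of $O$ close to $y_0$.
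\end{proof}

\section{Proof of Theorem \ref{ThMain}}

We now bend the chain into a large circle.

\begin{Lem}\label{lem:strict}
$\displaystyle\limsup_{k\to\infty}\frac{c_k}{2k}<c_0$.
\end{Lem}

\begin{proof}
By Proposition \ref{prop:comp} there is a solution $E=v+w(v)$ with $\cE(E)=c_0$. We use the notation of Sections \ref{sec:decay} and \ref{sec:chain} for this $E$. Let $y$ and $n$ be given by Proposition \ref{prop:chain}, with $n:=1$ in case (i). After rotating $E$ we may assume that $y=(0,\ell,0)$, $\ell>0$. Put
$$d_k:=(k\ell/\pi,0,0),\qquad\ga_kx:=\cR_{\pi/k}(x+d_k)-d_k.$$
Then $\ga_k$ is a rotation as in Lemma \ref{lem:sum}, and it converges to the translation by $y$ as $k\to\infty$. By that lemma and the continuity of $P$ and $Q$,
$$\cP_k:=\sum_{-k<i\le k}(-1)^iP(\ga_k^i)\to\cP(y),\qquad\cQ_k:=\sum_{-k<i\le k}(-1)^iQ(\ga_k^i)\to\cQ(y).$$
Also $L(\ga_k^n)\to L(ny)$.

With $i$ running over $\Z/2k\Z$, define
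$$z_k:=\sum_i(-1)^i\ga_k^iv,\qquad j_k:=\sum_i(-1)^i\ga_k^ij,\qquad a_k^*:=\max_i\,a\circ\ga_k^{-i}.$$
We have $\ga_kz_k=-z_k$ and $\|z_k\|^2=2k\cQ_k$. Each $\ga_k^iE$ satisfies \eqref{eq:weak}, so $\ir\langle j_k,z_k+w\rangle\,dx=\|z_k\|^2$ for all $w\in\cW$. We apply Lemma \ref{lem:max} pointwise, with $a_i=a\circ\ga_k^{-i}$ and $u_i=(-1)^i\ga_k^iE$, and integrate. For $2k>n$ this gives
$$\ir\frac{|j_k|^2}{a_k^*}\,dx\le2k\cP_k,\qquad\ir H(a_k^*)\,dx\le2k\Big(c_0-\frac12L(\ga_k^n)\Big).$$
In particular $\cP(y)\ge0$. So $\cQ(y)>0$ in both cases of Proposition \ref{prop:chain}, and $z_k\ne0$ for large $k$.

The translate of $z_k$ by $d_k$ belongs to $\cV_k$. Lemma \ref{lem:comp}, applied to the translates of $z_k$, $j_k$ and $a_k^*$, yields
$$\limsup_{k\to\infty}\frac{c_k}{2k}\le\Big(\frac{\cP(y)}{\cQ(y)}\Big)^{3/2}\Big(c_0-\frac12L(ny)\Big).$$
The right-hand side is less than $c_0$ both in case (i) and in case (ii).
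\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
(a) By Corollary \ref{cor:least} and Proposition \ref{prop:comp}, the number $c_0$ in \eqref{eq:ck} is the ground state energy. By Lemma \ref{lem:strict} there are $k_0\ge2$ and $\delta>0$ such that $c_k\le2k(c_0-\delta)$ for $k\ge k_0$. Proposition \ref{prop:comp} gives a nontrivial solution $E_k=v_k+w(v_k)$ with $v_k\in\cV_k$ and $\cE(E_k)=c_k$. A solution $v+w(v)$ satisfies \eqref{eq:anti} if and only if $v\in\cV_k$. So the minimality of $E_k$ follows from Corollary \ref{cor:least}.

(b) The upper bound has just been shown. Lemma \ref{lem:sob} with $m=2k$ gives $K_k\le Ck^{-2}$. Hence $c_k\ge\delta k$ after decreasing $\delta$.

(c) Let $G$ be the group of motions $\ga$ with $\ga E_k=\pm E_k$. It is closed and preserves the finite nonzero measure $F(E_k)\,dx$, so it is compact and fixes a point $x_0$. Its identity component $G_0$ fixes $E_k$, and therefore $\cR_{\pi/k}\in G\setminus G_0$.

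Suppose that $G$ is infinite. Then $G_0$ consists either of all rotations about $x_0$ or of all rotations about one line. In the first case $\cR_{\pi/k}\in G_0$. In the second case the line is invariant under $\cR_{\pi/k}$, because $G_0$ is normal in $G$. Since $k\ge2$, the line is the $x_3$-axis, and again $\cR_{\pi/k}\in G_0$. This contradiction shows that $G$ is finite.
\end{proof}

\section{A remark on the opposite sign}\label{sec:remark}

Let $g(t)=t^4$. Then the ground states minimize the Sobolev-type quotient $\|v\|^2/|v+w(v)|_6^2$ of \cite{MS}. Theorem \ref{ThMain} says that for large $k$ this quotient also attains its infimum on $\cV_k$, at a field without cylindrical symmetry. If the sign in \eqref{eq:anti} is reversed, minimization gives nothing new. Let $S_{\rm cyl}$ be the infimum of the quotient over all $v\in\cV\setminus\{0\}$ with $v=\bar v$.

\begin{Prop}
There is $m_0$ such that for every integer $m\ge m_0$ and every $v\in\cV$ with $\cR_{2\pi/m}v=v$,
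$$\|v\|^2\ge S_{\rm cyl}|v+w(v)|_6^2+\tfrac12\|v-\bar v\|^2.$$
Hence every minimizer of the quotient among such fields is cylindrically symmetric. So is every ground state which is fixed by a rotation of order $m\ge m_0$.
\end{Prop}

\begin{proof}
Let $u:=\bar v+w(\bar v)$ and $h:=v-\bar v$. The field $|u|^4u$ is fixed by all $\cR_\theta$ and $\bar h=0$, so the function $t\mapsto|u+th|_6^2$ has derivative $0$ at $t=0$. By H\"older's inequality its second derivative is at most $10|h|_6^2$. Using Lemma \ref{lem:sob} we obtain
$$S_{\rm cyl}|v+w(v)|_6^2\le S_{\rm cyl}|u+h|_6^2\le S_{\rm cyl}\big(|u|_6^2+5|h|_6^2\big)\le\|\bar v\|^2+Cm^{-2/3}\|h\|^2.$$
Since $\|v\|^2=\|\bar v\|^2+\|h\|^2$, the inequality follows for large $m$. The quotient of a minimizer is at most $S_{\rm cyl}$, which forces $h=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDF} A. Azzollini, V. Benci, T. D'Aprile, D. Fortunato: {\em Existence of static solutions of the semilinear Maxwell equations}, Ric. Mat. 55 (2006), 283--297.

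\bibitem{BDPR} T. Bartsch, T. Dohnal, M. Plum, W. Reichel: {\em Ground states of a nonlinear curl-curl problem in cylindrically symmetric media}, NoDEA Nonlinear Differential Equations Appl. 23 (2016), Art. 52.

\bibitem{BW} T. Bartsch, M. Willem: {\em Infinitely many nonradial solutions of a Euclidean scalar field equation}, J. Funct. Anal. 117 (1993), 447--460.

\bibitem{BF} V. Benci, D. Fortunato: {\em Towards a unified field theory for classical electrodynamics}, Arch. Ration. Mech. Anal. 173 (2004), 379--414.

\bibitem{BL} H. Berestycki, P.-L. Lions: {\em Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Ration. Mech. Anal. 82 (1983), 313--345.

\bibitem{CMP} M. Clapp, L. A. Maia, B. Pellacci: {\em An upper bound for the least energy of a sign-changing solution to a zero mass problem}, arXiv:2209.10706.

\bibitem{CPW} M. Clapp, A. Pistoia, T. Weth: {\em An upper bound for the least energy of a nodal solution to the Yamabe equation on the sphere}, arXiv:1910.05797.

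\bibitem{DS} T. D'Aprile, G. Siciliano: {\em Magnetostatic solutions for a semilinear perturbation of the Maxwell equations}, Adv. Differential Equations 16 (2011), 435--466.

\bibitem{dPMPP} M. del Pino, M. Musso, F. Pacard, A. Pistoia: {\em Large energy entire solutions for the Yamabe equation}, J. Differential Equations 251 (2011), 2568--2597.

\bibitem{FGL} R. L. Frank, D. Gontier, M. Lewin: {\em The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb--Thirring inequalities}, Comm. Math. Phys. 384 (2021), 1783--1828.

\bibitem{GMS} M. Gaczkowski, J. Mederski, J. Schino: {\em Multiple solutions to cylindrically symmetric curl-curl problems and related Schr\"odinger equations with singular potentials}, arXiv:2006.03565.

\bibitem{Ke} J. B. Keller: {\em Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. 2 (1961), 262--266.

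\bibitem{LT} E. H. Lieb, W. E. Thirring: {\em Universal nature of van der Waals forces for Coulomb systems}, Phys. Rev. A 34 (1986), 40--46.

\bibitem{LWWY} Y. Liu, J. Wang, X. Wang, W. Yang: {\em Domain dependence of Sobolev--curl constants and structure of critical curl--curl solutions}, arXiv:2610.14529.

\bibitem{Me15} J. Mederski: {\em Ground states of time-harmonic semilinear Maxwell equations in $\R^3$ with vanishing permittivity}, Arch. Ration. Mech. Anal. 218 (2015), 825--861.

\bibitem{Me26} J. Mederski: {\em Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.

\bibitem{MeSch} J. Mederski, J. Schino: {\em Nonlinear curl-curl problems in $\R^3$}, Minimax Theory Appl. 7 (2022), 339--364.

\bibitem{MSS} J. Mederski, J. Schino, A. Szulkin: {\em Multiple solutions to a nonlinear curl-curl problem in $\R^3$}, Arch. Ration. Mech. Anal. 236 (2020), 253--288; arXiv:1901.05776.

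\bibitem{MS} J. Mederski, A. Szulkin: {\em A Sobolev-type inequality for the curl operator and ground states for the curl-curl equation with critical Sobolev exponent}, Arch. Ration. Mech. Anal. 241 (2021), 1815--1842; arXiv:2002.00613.

\bibitem{MPW} M. Musso, F. Pacard, J. Wei: {\em Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 14 (2012), 1923--1953.

\bibitem{Non} {\em Nonradial solutions of the three-dimensional nonlinear scalar field equation under the Berestycki--Lions conditions}, preprint, arXiv:2612.50556.

\bibitem{So} S. Solimini: {\em A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\end{thebibliography}

\end{document}
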